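\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\ep{\varepsilon}
\def\RR{{\mathbb{R}}}
\def\E{{\mathcal E}}
\def\LL{{\mathcal L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Isoperimetric inequalities for non-local diffusion]{\bf Isoperimetric
inequalities for non-local diffusion with Neumann boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We ask which domains of a given volume make nonlocal diffusion with Neumann
boundary conditions relax fastest. First, for every bounded radial kernel of
compact support and bounded variation, we prove that balls are the only
maximizers of the harmonic mean of the first $N$ nonzero eigenvalues among all
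measurable subsets of $\RR^N$ of a given large volume. No monotonicity of the
kernel is needed. Next, for nonincreasing kernels, we show that the ball
maximizes the spectral gap as soon as its radius is at least $10\sqrt N$ times
the range of the kernel. Finally, for small volumes and nonincreasing kernels
that are concave near the origin, we prove that the ball maximizes even the
arithmetic mean of these eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

In this article we look for the domains of a given volume in which nonlocal
diffusion with a prescribed boundary flux reaches equilibrium most quickly.

Throughout the paper $N\ge2$, and $J:\RR^N\to\RR$ is a bounded, nonnegative,
radial function with integral one that vanishes outside the ball $B(0,d)$. The
equation
\begin{equation}\label{model}
u_t(x,t)=\int_\Omega J(x-y)\big(u(y,t)-u(x,t)\big)\,dy
+\int_{\RR^N\setminus\Omega}J(x-y)f(y)\,dy ,
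\end{equation}
$x\in\Omega$, was proposed by Cort\'azar, Elgueta, Rossi and Wolanski
\cite{CERW} as a nonlocal version of the Neumann problem. It describes a
population whose members jump according to the law $J$. Jumps that would end
outside $\Omega$ are suppressed, and $f$ accounts for the exchange with the
exterior. It is proved in \cite{CERW} that, in a bounded smooth domain and when
the net flux is zero, solutions converge exponentially to a stationary state. The
rate is given by the best constant in a nonlocal Poincar\'e inequality. We are
interested in how large this constant can be.

For a measurable set $\Omega$ of finite positive measure let
$$
\E_\Omega(u)=\frac12\int_\Omega\int_\Omega J(x-y)\,|u(x)-u(y)|^2\,dy\,dx
$$
and
$$
\beta_i(\Omega)=\inf_{X}\ \sup_{u\in X\setminus\{0\}}
\frac{\E_\Omega(u)}{\int_\Omega u^2},\qquad i=1,2,\dots,
$$
where $X$ runs over the $i$-dimensional spaces of functions in $L^2(\Omega)$ with
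mean zero. These numbers are the nonzero Neumann eigenvalues of the diffusion
operator, as long as they are positive and lie below its essential spectrum. The
first one is the spectral gap. It gives the optimal rate in the estimate
$$
\|u(t)-\varphi\|_{L^2(\Omega)}\le e^{-\beta_1(\Omega)t}\,
\|u(0)-\varphi\|_{L^2(\Omega)},
$$
where $\varphi$ is the stationary state with the same mass as $u$. The best
Poincar\'e constant of \cite{CERW} is $2\beta_1(\Omega)$.

For the heat equation the answer to our question is classical. By the theorem of
Szeg\H o \cite{Sz} and Weinberger \cite{W}, the ball maximizes the first nonzero
Neumann eigenvalue at fixed volume. Ashbaugh and Benguria \cite{AB} conjectured
that it also maximizes the harmonic mean of the first $N$ of them. After the
partial result \cite{XW}, this was recently proved by He, Li and Tang \cite{HLT}.

Our main result is that the stronger of these two inequalities holds, with no
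error term, for problem \eqref{model}. From now on $B=B(0,R)$ is the ball with
$|B|=|\Omega|$, sets are identified up to null sets, and $1/0=\infty$.

\begin{teo}\label{teo.main}
Assume in addition that $J\in BV(\RR^N)$. There exists $R_0$, depending only on
$J$ and $N$, such that for every measurable set $\Omega$ with $|\Omega|=|B|$ and
$R\ge R_0$,
\begin{equation}\label{AB}
\sum_{i=1}^N\frac1{\beta_i(\Omega)}\ \ge\ \sum_{i=1}^N\frac1{\beta_i(B)}
=\frac{N}{\beta_1(B)} .
\end{equation}
Equality holds only if $\Omega$ is a ball. In particular,
$\beta_1(\Omega)<\beta_1(B)$ unless $\Omega$ is a ball.
\end{teo}

By scaling, one may instead fix the volume and use the kernels
$\ep^{-N}J(z/\ep)$, which approximate the heat equation \cite{CERW2}. Then
\eqref{AB} holds for all $\ep$ below a threshold that does not depend on the
shape of $\Omega$. This cannot be obtained just by passing to the limit, since the
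competitors are arbitrary and may differ from the ball only at scales smaller
than $\ep$.

Observe that $J$ is not assumed to be monotone. Nonlocal isoperimetric
inequalities usually rest on the Riesz rearrangement inequality, which requires
monotonicity, and they can fail without it. For instance, for jumps of a fixed
length in the plane the disc never minimizes the probability of leaving the set
\cite{GK}. In the generality of Theorem \ref{teo.main} some restriction on the
volume is necessary, see Remark \ref{rem.fails}.

The radius $R_0$ comes from a compactness argument. For the spectral gap and
monotone kernels, a different proof gives an explicit radius that is the same for
all kernels with range $d$.

\begin{teo}\label{teo.explicit}
Assume that $J$ is radially nonincreasing and that $R\ge10\sqrt N\,d$. Then
$$
\beta_1(\Omega)\le\beta_1(B)
$$
for every measurable set $\Omega$ with $|\Omega|=|B|$. Equality holds only if
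$\Omega$ is a ball.
\end{teo}

Finally we turn to small domains, for which \eqref{model} does not resemble the
heat equation. Here we obtain more than \eqref{AB}.

\begin{teo}\label{teo.small}
Let $J(z)=j(|z|)$, with $j$ nonincreasing on $[0,\infty)$ and concave on $[0,D]$,
and let $\Omega$ be measurable with $|\Omega|=|B|$. If either
$\operatorname{diam}\Omega\le D$ or $2j(2R)\ge j(0)+j(D/2)$, then
\begin{equation}\label{sum}
\sum_{i=1}^N\beta_i(\Omega)\ \le\ \sum_{i=1}^N\beta_i(B)=N\beta_1(B).
\end{equation}
\end{teo}

The second condition holds for all small $R$. For example, if $j(r)$ is a multiple
of $(1-r^2/d^2)_+$, it holds for $R\le d/(4\sqrt2)$. Inequality \eqref{sum}
implies \eqref{AB}, and its analogue for the Laplacian is false, as a $2\times1$
rectangle shows \cite{AB}. We expect the ball to maximize $\beta_1$ for every
nonincreasing kernel and every volume, but we have not been able to treat the
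volumes left out by Theorems \ref{teo.explicit} and \ref{teo.small}.

For background on nonlocal diffusion we refer to the survey \cite{F} and the book
\cite{AMRT}. The role of $\beta_1$ in the large time behavior is studied in
\cite{CERW}, \cite{CCR}, and conditions under which the $\beta_i$ are eigenvalues
are given in \cite{T}. We know of no sharp isoperimetric bound for them in the
literature. The closest work concerns the fractional Laplacian with the Neumann
condition of \cite{DRV}, which is different from the one in \eqref{model}. For
that problem Bobkov and Parini have studied the eigenfunctions of the ball
\cite{BP1} and have shown that the Szeg\H o--Weinberger inequality is false
\cite{BP2}.

Several of our tools are borrowed. The form of the trial functions and the choice
of their center are Weinberger's, the variational principle for reciprocal sums
is due to Hersch \cite{H}, and the matrix comparison in Step 1 of the proof of
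Theorem \ref{teo.main} is that of \cite{HLT}. The proof of Theorem \ref{teo.small}
follows the idea of Gromov's proof of the isoperimetric inequality, with the
Brenier map as in \cite{FMP}. The main obstacles in the nonlocal problem are that
the energy is quadratic in the characteristic function of $\Omega$, and that the
eigenfunctions of the ball are not explicit and have a boundary layer. We deal
with the first by charging each pair of points to the one farther from the center.
We deal with the second by a boundary estimate in Theorem \ref{teo.main}, and by
the minimality of the eigenfunction in Theorem \ref{teo.explicit}.

\medskip

{\bf Organization of the paper.} Section \ref{sect-trial} introduces the trial
functions and identifies the lowest modes of the ball for monotone kernels.
Theorems \ref{teo.main}, \ref{teo.explicit} and \ref{teo.small} are proved in
Sections \ref{sect-large}, \ref{sect-explicit} and \ref{sect-small},
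respectively.

\section{Trial functions and the spectrum of the ball.}\label{sect-trial}

In this section we collect what is common to the three proofs. We write
$B_t=B(0,t)$ and
$$
S(x)=\frac{x\otimes x}{|x|^2},\qquad A(x)=\int_BJ(x-y)\,dy .
$$
The same letter is used for a radial function and for its profile. Inequalities
between symmetric matrices are meant in the sense of quadratic forms.

To a function $g$ of one variable we associate the vector field
$F_g(x)=g(|x|)x/|x|$, and we define
\begin{equation}\label{beta*}
\beta_*=\inf_{g\not\equiv0}\frac{\E_B(F_g)}{\int_Bg^2}.
\end{equation}
By symmetry, the components of $F_g$ have mean zero in $B$, have the same Rayleigh
quotient, and are orthogonal both in $L^2(B)$ and for $\E_B$. This, and the choice
$g(r)=r$, give
\begin{equation}\label{upper}
\beta_N(B)\le\beta_*\le\frac{(N+2)\,m_2}{2NR^2}\le\frac{m_2}{R^2},
\qquad m_2=\int_{\RR^N}J(z)|z|^2\,dz .
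\end{equation}

We will often write a jump as $a\sigma$, where $a$ has a probability distribution
$\nu$ on $(0,d]$ and $\sigma$ is uniform on the unit sphere. The first coordinate
$s$ of $\sigma$ has density $\omega(s)=\omega(0)(1-s^2)^{(N-3)/2}$, where
$$
\omega(0)=\frac{\Gamma(N/2)}{\sqrt\pi\,\Gamma((N-1)/2)}\le\sqrt{\frac N{2\pi}},
\qquad \int_0^1(1-s^2)\omega(s)\,ds=\frac{N-1}{2N}.
$$
If $x=re_1$, $y=x-a\sigma$, $\rho=|y|$ and $\theta$ is the angle between $x$ and
$y$, then
\begin{equation}\label{polar}
\rho^2=r^2+a^2-2ras,\qquad \cos\theta=\frac{r-as}\rho,\qquad
\sin^2\theta=\frac{a^2(1-s^2)}{\rho^2}.
\end{equation}
Let $t\ge3\sqrt N\,d$. Since $\rho^2$ is convex in $r$, we have $y\in B_t$
whenever $r\le t$ and $s>a/2t$. Moreover, as $(1-s^2)\omega(s)\le\omega(0)$,
\begin{equation}\label{half}
\int_{a/2t}^1(1-s^2)\omega(s)\,ds\ge\frac{N-1}{2N}-\frac1{6\sqrt{2\pi}}
\ge\frac14-\frac1{15}=\frac{11}{60}.
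\end{equation}

\begin{lema}\label{lem.exist}
If $R\ge10\sqrt N\,d$, then $A-\beta_*\ge1/6$ in $\overline B$, and the infimum
\eqref{beta*} is attained at a function $g\in C([0,R])$ that satisfies
\begin{equation}\label{eigen}
(A(x)-\beta_*)F_g(x)=\int_BJ(x-y)F_g(y)\,dy,\qquad x\in\overline B .
\end{equation}
\end{lema}

\begin{proof}
By \eqref{half} with $t=R$ we have $A\ge11/60$, while $\beta_*\le1/200$ by
\eqref{upper}. The operator associated with $\E_B$ leaves invariant the closed
space of fields $F_g$, and it is the multiplication by $A$ minus a compact
operator. So the bottom $\beta_*$ of its spectrum on that space is an eigenvalue.
The right hand side of \eqref{eigen} is continuous because $J\in L^2(\RR^N)$.
\end{proof}

Next we bound the energy by an expression that is linear in the characteristic
function of $\Omega$. Let $t_0=3R/10$. Given a bounded $g$ on $[0,\infty)$, put
$F=F_g$, $\delta F=F(x)-F(y)$ and
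$$
H(x)=\left\{\begin{array}{ll}
\displaystyle\int_{B_{|x|}}J(x-y)\,\delta F\otimes\delta F\,dy,
&|x|\ge t_0,\\[12pt]
\displaystyle\frac12\int_{B_{t_0}}J(x-y)\,\delta F\otimes\delta F\,dy,
&|x|<t_0 .
\end{array}\right.
$$
By symmetry around the axis through $x$,
$$
H(x)=h_1(|x|)S(x)+h_2(|x|)(I-S(x)),\qquad h_1,h_2\ge0 .
$$
For $r\ge t_0$, with the notation \eqref{polar},
\begin{equation}\label{h12}
\begin{aligned}
h_1(r)&=\int d\nu(a)\int_{a/2r}^1\big(g(r)-g(\rho)\cos\theta\big)^2
\omega(s)\,ds,\\
h_2(r)&=\frac1{N-1}\int d\nu(a)\int_{a/2r}^1g(\rho)^2\sin^2\theta\
\omega(s)\,ds .
\end{aligned}
\end{equation}
We also set
$$
h=\tr H=h_1+(N-1)h_2,\qquad q=h-\beta_*g^2 .
$$

\begin{lema}\label{lem.pairs}
For every set $\Omega$ of finite measure,
\begin{equation}\label{pairs}
\frac12\int_\Omega\int_\Omega J(x-y)\,\delta F\otimes\delta F\,dy\,dx
\le\int_\Omega H(x)\,dx,
\end{equation}
with equality if $\Omega=B$. If $R\ge10\sqrt N\,d$, then
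\begin{equation}\label{inner}
h(r)\ge\frac{55}{54}\,\beta_*\,g(r)^2\qquad\mbox{for }0<r<t_0 .
\end{equation}
\end{lema}

\begin{proof}
The left hand side of \eqref{pairs} is the sum of half the integral over
$(\Omega\cap B_{t_0})^2$ and the integral over the pairs in $\Omega^2$ with
$|x|\ge t_0$ and $|y|<|x|$. Dropping the restriction $y\in\Omega$ gives
\eqref{pairs}. When $\Omega=B$ nothing is lost.

Since $F(y)$ is parallel to $y$, we have $|\delta F|^2\ge g(r)^2\sin^2\theta$. Using
\eqref{polar} and \eqref{half} with $t=t_0$, we obtain for $r<t_0$
$$
h(r)\ge\frac12\cdot\frac{11}{60}\cdot\frac{m_2}{t_0^2}\,g(r)^2
=\frac{55}{54}\cdot\frac{m_2}{R^2}\,g(r)^2 .
$$
Now \eqref{inner} follows from \eqref{upper}.
\end{proof}

\begin{rem}\label{rem.center}
Let $g$ be continuous and equal to a nonzero constant on $[R,\infty)$. The map
$p\mapsto\int_\Omega F_g(x-p)\,dx$ is continuous, and equals
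$-g(R)|\Omega|\,p/|p|+o(1)$ as $|p|\to\infty$. By Brouwer's theorem it has a zero.
Hence, after translating $\Omega$, we may assume that $\int_\Omega F_g=0$.
\end{rem}

We close the section by showing that for monotone kernels the lowest modes of the
ball have the form \eqref{beta*}, whatever the radius. The use of the gradient of
a radial eigenfunction as a trial function is classical; see \cite{FFTW} for a
nonlocal instance.

\begin{prop}\label{prop.ball}
If $J$ is radially nonincreasing, then $\beta_1(B)=\dots=\beta_N(B)=\beta_*$ for
every $R>0$.
\end{prop}

\begin{proof}
Write $J(z)=j(|z|)$. By \eqref{upper} it is enough to prove that
$\E_B(u)\ge\beta_*\int_Bu^2$ when $u$ has mean zero. The form $\E_B$ is diagonal
in the decomposition into spherical harmonics, so we may take
$u=f(|x|)Y(x/|x|)$, with $Y$ a normalized spherical harmonic of degree $\ell$. By
the Funk--Hecke formula,
$$
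\E_B(u)=\int_0^RA f^2r^{N-1}dr
-\int_0^R\!\!\int_0^Rk_\ell(r,\rho)f(r)f(\rho)(r\rho)^{N-1}d\rho\,dr,
$$
where $k_\ell(r,\rho)=\int_{|\sigma|=1}J(re_1-\rho\sigma)P_\ell(\sigma_1)\,d\sigma$
and $P_\ell$ is the Gegenbauer polynomial with $P_\ell(1)=1$.

Let $\ell\ge1$. If $J$ is the characteristic function of a ball, then $k_\ell$ is,
up to a positive factor that depends only on $N$,
$$
\int_\tau^1P_\ell(s)(1-s^2)^{(N-3)/2}ds
=(1-\tau^2)^{(N-1)/2}\frac{P_\ell'(\tau)}{\ell(\ell+N-2)}
$$
for some $\tau\in[-1,1]$ independent of $\ell$. Since
$|P_\ell'|\le P_\ell'(1)=\ell(\ell+N-2)/(N-1)$, we get $|k_\ell|\le k_1$. By
superposition this holds for every nonincreasing $J$. Replacing $f$ by $|f|$ and
$\ell$ by $1$, we see that the Rayleigh quotient of $u$ is at least $\beta_*$. We
also see that one may take $g\ge0$ in \eqref{beta*}. Taking for $g$ the
characteristic function of a short interval gives $\beta_*\le\min_{\overline B}A$.

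Let $\beta_0$ be the infimum of the quotient over radial functions with mean zero.
We must show that $\beta_0\ge\beta_*$. Both numbers are continuous with respect
to $J\in L^1(\RR^N)$, so we may assume that $J$ is smooth. We may also assume that
$\beta_0<\min_{\overline B}A$. Then $\beta_0$ is attained at a nonconstant radial
function $u\in C^\infty(\overline B)$ with $Lu=\beta_0u$, where
$Lu=Au-\int_BJ(\cdot-y)u(y)\,dy$. The function $v=u-u(R)$ vanishes on
$\partial B$ and satisfies $Lv=\beta_0u$. Differentiating and integrating by
parts, we find $\beta_0\nabla v=L(\nabla v)+v\nabla A$. Therefore
$$
\beta_0\int_B|\nabla v|^2=\E_B(\nabla v)-\frac12\int_Bv^2\Delta A .
$$
For $x\in B$,
$$
\Delta A(x)=\int_{\partial B}j'(|x-y|)\frac{(y-x)\cdot y}{R\,|x-y|}\,dS_y\le0 .
$$
As $\nabla v=F_{v'}$, we conclude that $\beta_0\ge\beta_*$.
\end{proof}

\section{Large volumes and general radial kernels.}\label{sect-large}

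In this section we prove Theorem \ref{teo.main}. Replacing $J$ by $R^NJ(Rz)$, we
may assume that $B$ is the unit ball and that the kernel has range $\ep=d/R$, which
will tend to zero. We still call the kernel $J$. We divide $\E_\Omega$, and with it
$\beta_i$, $\beta_*$, $H$, $h_1$, $h_2$, $h$ and $q$, by
$$
m=\frac1{2N}\int_{\RR^N}J(z)|z|^2\,dz,
$$
which is a fixed multiple of $\ep^2$. The letters $c$ and $C$ denote positive
constants independent of $\ep$ and $\Omega$. The function $g$ is the minimizer of
Lemma \ref{lem.exist}, normalized by $\int_Bg^2=1$ and extended by the value $g(1)$
to $[1,\infty)$.

Let $\mu$ be the first nonzero Neumann eigenvalue of the Laplacian in $B$. Its
eigenspace is spanned by the components of $F_G$, where $G>0$ on $(0,1]$ and
$\int_BG^2=1$. With $\gamma=G(1)$, the standard properties of this Bessel function
(see \cite{W}) give
\begin{equation}\label{bessel}
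G(r)<\gamma<\frac{G(r)}r\quad\mbox{for }0<r<1,\qquad\mu>N-1 .
\end{equation}

We will use the following case of Ponce's compactness theorem
\cite[Theorem 1.2]{P}, which holds for arbitrary radial kernels when $N\ge2$. If
$\ep_n\to0$, and $\|u_n\|_{L^2(B)}$ and $\E_B(u_n)$ are bounded, then a
subsequence converges in $L^2(B)$ to some $u\in H^1(B)$, and along it
$\int_B|\nabla u|^2\le\liminf\E_B(u_n)$.

Let us write \eqref{eigen} in one variable. For $\rho\le1$ set
$$
k(r,\rho)=\int_{\partial B_\rho}J(re_1-y)\cos\theta\,dS_y,\qquad
V(r)=\int_BJ(re_1-y)(1-\cos\theta)\,dy,
$$
where $\cos\theta=y_1/|y|$. Then, for every constant $b$,
\begin{equation}\label{radial}
(A(r)-m\beta_*)(g(r)-b)=\int_0^1k(r,\rho)(g(\rho)-b)\,d\rho
+b\,(m\beta_*-V(r)).
\end{equation}
Since the original kernel is radial and of bounded variation, it is bounded below
by a positive constant on some annulus. Consequently, for $r\ge\delta>0$ and $\ep$
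small, with constants that depend on $\delta$,
\begin{equation}\label{kernel}
\begin{gathered}
0\le k\le C/\ep,\qquad 0\le V\le C\ep^2,\\
k=0\ \mbox{ if }|r-\rho|>\ep,\qquad k\ge c/\ep\ \mbox{ if }|r-\rho|\le c\ep .
\end{gathered}
\end{equation}

\begin{lema}\label{lem.conv}
As $\ep\to0$ we have $\beta_*\to\mu$ and, for a suitable choice of sign, $g\to G$
in $L^2(B)$ and uniformly on $[\delta,1]$ for every $\delta>0$. For small $\ep$,
$\beta_1(B)=\dots=\beta_N(B)=\beta_*$.
\end{lema}

\begin{proof}
Since $B$ is convex, integration along segments gives
$\E_B(u)\le\int_B|\nabla u|^2$. Hence $\beta_*\le\mu$. By Ponce's theorem, every
limit of $F_g$ is a field of the same form, with norm one and Dirichlet integral
at most $\liminf\beta_*\le\mu$. So it equals $\pm F_G$, and $\beta_*\to\mu$.

Consider now the functions whose expansion in spherical harmonics has no term of
degree one and whose mean is zero. On them the Dirichlet quotient is at least some
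$\mu'>\mu$. By Ponce's theorem their nonlocal quotient is at least $\mu'-o(1)$.
Thus $\beta_1(B)=\beta_*$ for small $\ep$, and we may use \eqref{upper}.

It remains to prove the uniform convergence. From the identity
$$
|\delta F|^2=(g(r)-g(\rho))^2\cos\theta+(g(r)^2+g(\rho)^2)(1-\cos\theta)
$$
we get $\int_\delta^1\int_\delta^1k\,(g(r)-g(\rho))^2\le C\ep^2$. Divide
$[\delta,1]$ into equal intervals $I_i$ of length comparable to $\ep$ and at most
$c\ep/2$, with $c$ as in \eqref{kernel}, and let $g_i$ be the mean of $g$ on
$I_i$. Then
$$
\sum_i(g_{i+1}-g_i)^2+\sum_i\frac1{|I_i|}\int_{I_i}(g-g_i)^2\le C\ep,
\qquad|g_i|\le C\ep^{-1/2}.
$$
Using \eqref{radial} with $b=g_i$, we find $|g(r)-g_i|\le C\sqrt\ep$ for $r\in I_i$,
$r\ge2\delta$. By the Cauchy--Schwarz inequality,
$|g(r)-g(\rho)|\le C(|r-\rho|+\ep)^{1/2}$ on $[2\delta,1]$. Together with the
convergence in $L^2$, this proves the lemma.
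\end{proof}

The next lemma is the key estimate. It says that $g$ satisfies the classical
Neumann condition up to an error of order $\ep$, also inside the boundary layer.

\begin{lema}\label{lem.layer}
There exists $\delta_1>0$ such that, for small $\ep$,
\begin{equation}\label{osc}
\osc_{[t,1]}g\le C(1-t+\ep)^2\qquad\mbox{for }1-\delta_1\le t\le1 .
\end{equation}
Moreover, $g$ is Lipschitz on $[1-2\ep,\infty)$ with constant at most $C\ep$.
\end{lema}

\begin{proof}
Let $\LL v(r)=\int_0^1k(r,\rho)(v(r)-v(\rho))\,d\rho$. By \eqref{radial} with
$b=g(r)$ and Lemma \ref{lem.conv}, $|\LL g|\le C\ep^2$ on $[1/2,1]$. For
$\phi(r)=(1-r)^2$ we have
$$
\LL\phi(r)=2(1-r)\int_0^1k\,(\rho-r)\,d\rho-\int_0^1k\,(\rho-r)^2\,d\rho .
$$
The last integral is at least $c\ep^2$. The first one can only increase if we
include the values $\rho>1$, and then it is $O(\ep^2)$, because
$\rho-r=-as+O(\ep^2)$ and $\cos\theta=1+O(\ep^2)$. Hence $\LL\phi\le-c\ep^2$ on
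$[1-2\delta_1,1]$ for some $\delta_1\in(0,1/4)$. For a large constant $\Lambda$,
the functions $u^\pm=g\pm\Lambda\phi$ satisfy $\LL u^+\le0\le\LL u^-$ on this
interval.

Let $1-2\delta_1+\ep\le t\le1$. We claim that if $v$ is continuous, $v\ge0$ on
$[t-2\ep,1]$ and $\LL v\ge0$ on $[t-\ep,1]$, then
\begin{equation}\label{harnack}
\min_{[t,1]}v\ge\frac{c_0}\ep\int_{t-\ep}^tv
\end{equation}
with a constant $c_0\in(0,1)$. Indeed, if the minimum of $v$ on $[t-\ep,1]$ is
attained at a point $r>t$, then $\LL v(r)\ge0$ and \eqref{kernel} force $v$ to be
constant on $[r-c\ep,r]$. Repeating this, we see that the minimum is attained in
$[t-\ep,t]$. For $r$ in this interval, $\LL v(r)\ge0$ and $\int k\,d\rho\le1$ give
$$
v(r)\ge\frac c\ep\int_{[t-\ep,t]\cap[r-c\ep,r+c\ep]}v .
$$
A fixed number of iterations of this inequality proves \eqref{harnack}.

Set $O(t)=\max_{[t,1]}u^+-\min_{[t,1]}u^-$, so that $\osc_{[t,1]}g\le O(t)$. Apply
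\eqref{harnack} to $\max_{[t-2\ep,1]}u^+-u^+$ and to $u^--\min_{[t-2\ep,1]}u^-$,
and add the results. We obtain
$$
O(t)\le(1-c_0)\,O(t-2\ep)+2c_0\Lambda(1-t+\ep)^2 .
$$
If $t\ge1-\delta_1$ we can iterate this $n\ge\delta_1/(4\ep)$ times. As $g$ is
bounded on $[1/2,1]$,
$$
O(t)\le C(1-c_0)^n+C\sum_{i\ge0}(1-c_0)^i\big(1-t+(2i+1)\ep\big)^2
\le C(1-t+\ep)^2 .
$$

Finally, let $r,r'\in[1-2\ep,1]$. Since the kernel has bounded variation,
$$
\|J(re_1-\cdot)-J(r'e_1-\cdot)\|_{L^1}\le C|r-r'|/\ep .
$$
At the points $y$ where these two functions do not both vanish, $1-\cos\theta$ and
$g(|y|)-g(1)$ are $O(\ep^2)$, the latter by \eqref{osc}. Hence the right hand side
of \eqref{radial}, with $b=g(1)$, has Lipschitz constant at most $C\ep$ on
$[1-2\ep,1]$. On that interval $A$ has Lipschitz constant at most $C/\ep$,
$A-m\beta_*\ge1/6$ and $|g-g(1)|\le C\ep^2$. The last assertion follows.
\end{proof}

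We now describe the densities $h_1$, $h_2$ and $q$ associated with $g$. Let
$\lambda=q(1)$.

\begin{lema}\label{lem.density}
As $\ep\to0$, $h_2(r)\to G(r)^2/r^2$ for almost every $r\in(0,1)$,
$h_2(1)\to\gamma^2$, and uniformly for $r\ge1$ we have $h_1\to0$ and
$h_2\le\gamma^2+o(1)$. For small $\ep$,
\begin{equation}\label{bathtub}
q>\lambda\ \mbox{ in }(0,1),\qquad q<\lambda\ \mbox{ in }(1,\infty),
\end{equation}
and for all $r>0$
\begin{equation}\label{control}
|h_1(r)-h_1(1)|+|h_2(r)-h_2(1)|+|g(r)^2-g(1)^2|\le C\,|q(r)-\lambda| .
\end{equation}
\end{lema}

\begin{proof}
For $r\ge t_0=3/10$ write $h_2=g^2W+w$, where
$$
W(r)=\frac1{(N-1)m}\int d\nu(a)\int_{a/2r}^1\frac{a^2(1-s^2)}{\rho^2}\,
\omega(s)\,ds
$$
and $w$ is the same integral with the extra factor $g(\rho)^2-g(r)^2$. By
\eqref{polar},
\begin{equation}\label{W}
W(r)=r^{-2}(1+O(\ep)),\qquad W'(r)=-2r^{-3}(1+O(\ep)).
\end{equation}
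Thus Lemma \ref{lem.conv} gives $h_2\to G^2/r^2$ uniformly on $[t_0,1]$. The same
limit holds at each fixed $r<t_0$, where for small $\ep$ the integral over
$s>a/2r$ is replaced by half the integral over $-1<s<1$.

Let $|r-1|\le\ep$. In \eqref{h12} we have $|\partial_r\rho|\le1$, and both
$1-\cos\theta$ and $\partial_r\cos\theta$ are $O(\ep^2)$. The derivative of the
lower limit $a/2r$ is $O(\ep)$. By Lemma \ref{lem.layer}, the functions
$g(r)-g(\rho)\cos\theta$ and $g(\rho)^2-g(r)^2$ are $O(\ep^2)$ and have Lipschitz
constant $O(\ep)$ in $r$. Since $m$ is of order $\ep^2$, it follows that on
$[1-\ep,1+\ep]$ the functions $h_1$ and $w$ are $O(\ep^2)$ and have Lipschitz
constant $O(\ep)$.

For $r\ge1+\ep$ we have $w=0$ and $0\le h_1\le C\ep^2$. For
$1-\delta_1/2\le r\le1-\ep$ we have $h_1\ge0$ and, by \eqref{osc},
$|w(r)|+|g(r)-g(1)|\le C(1-r)^2$. Altogether, for $r\ge1$,
\begin{equation}\label{out}
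|h_1(r)-h_1(1)|+|w(r)-w(1)|\le C\ep\min\{r-1,\ep\},
\end{equation}
and for $1-\delta_1/2\le r\le1$,
\begin{equation}\label{in}
\begin{gathered}
h_1(r)-h_1(1)\ge-C\ep(1-r),\\
|w(r)-w(1)|+|g(r)-g(1)|\le C(1-r+\ep)(1-r).
\end{gathered}
\end{equation}
The stated limits for $r\ge1$ follow. In particular,
$\lambda\to(N-1-\mu)\gamma^2<0$.

Next we use the identity
$$
\begin{aligned}
q(r)-\lambda={}&(N-1)g(1)^2\big(W(r)-W(1)\big)+h_1(r)-h_1(1)\\
&+\big((N-1)W(r)-\beta_*\big)\big(g(r)^2-g(1)^2\big)+(N-1)\big(w(r)-w(1)\big).
\end{aligned}
$$
By \eqref{W}, \eqref{out} and \eqref{in}, there is $\delta_0>0$ such that for small
$\ep$
$$
q(r)-\lambda\ge c(1-r)\ \mbox{ on }[1-\delta_0,1],\qquad
\lambda-q(r)\ge c\min\{r-1,1\}\ \mbox{ on }[1,\infty).
$$
For $r\ge1-\delta_0$ the same estimates bound the last two terms on the left of
\eqref{control} by $C\min\{|r-1|,1\}$. The first term is then controlled through
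$h_1=q+\beta_*g^2-(N-1)h_2$.

On $[t_0,1-\delta_0]$ we have $q\ge(N-1)h_2-\beta_*g^2$, and the right hand side
converges uniformly to $(N-1)G^2/r^2-\mu G^2$. By \eqref{bessel} this limit is
strictly larger than $(N-1-\mu)\gamma^2$. Hence $q-\lambda\ge c$ there, while
$g^2\le C$ and $h\le q+C$. On $(0,t_0)$, \eqref{inner} gives $h+g^2\le Cq$, so
$q\ge0$ and again $q-\lambda\ge c$. This proves \eqref{bathtub} and
\eqref{control} on the remaining intervals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo.main}]
The equality in \eqref{AB} is contained in Lemma \ref{lem.conv}. Suppose that,
along a sequence $\ep\to0$, there are sets $\Omega$ with $|\Omega|=|B|$ that are
not balls and satisfy $\sum_{i\le N}1/\beta_i(\Omega)\le N/\beta_*$. By Remark
\ref{rem.center} we may assume that $\int_\Omega F_g=0$. Define
$$
M=\int_\Omega g^2S,\qquad K=\int_\Omega H,\qquad
Z=\int_{\Omega\setminus B}S-\int_{B\setminus\Omega}S .
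$$
Note that $\tr Z=0$, $\int_Bg^2S=I/N$ and $\int_BH=\beta_*I/N$.

The Gram matrix $M$ of the components of $F_g$ is positive definite, since $g>0$
on $[1/2,\infty)$. Their energy matrix $K_0$ is positive definite because
$\beta_1(\Omega)>0$, and $K_0\le K$ by Lemma \ref{lem.pairs}. By the definition of
$\beta_i(\Omega)$, the $i$-th eigenvalue of $K_0$ relative to $M$ is at least
$\beta_i(\Omega)$. Therefore
\begin{equation}\label{contra}
\tr(K^{-1}M)\le\tr(K_0^{-1}M)\le\sum_{i=1}^N\frac1{\beta_i(\Omega)}
\le\frac N{\beta_*}.
\end{equation}

{\it Step 1. The sets approach the ball.} Let
$$
P=\int_{B\setminus\Omega}(\gamma^2-G^2)S,\qquad
P'=\int_{B\setminus\Omega}\big(H-\gamma^2(I-S)\big).
$$
Since $|\Omega\setminus B|=|B\setminus\Omega|$, Lemmas \ref{lem.conv} and
\ref{lem.density} give
$$
M=\frac1NI+\gamma^2Z+P+o(1),\qquad K\le\frac\mu NI-\gamma^2Z-P'+o(1)I .
$$
We have $P\ge0$. Also $P'\ge-o(1)I$, because $\int_B(\gamma^2-h_2)_+\to0$ by
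\eqref{bessel} and dominated convergence. All these matrices are bounded. Passing
to a subsequence, let $M_\infty$, $Z_\infty$, $P_\infty$, $P'_\infty$ be the limits,
and put $Q=(\mu/N)I-\gamma^2Z_\infty$. Then $M_\infty\ge0$ and
$Q\ge Q-P'_\infty\ge0$. For every $\eta>0$, \eqref{contra} yields
\begin{equation}\label{limit}
\frac N\mu\ge\tr\big((Q-P'_\infty+\eta I)^{-1}M_\infty\big)
\ge\tr\big((Q+\eta I)^{-1}M_\infty\big).
\end{equation}
If $z_i$ are the eigenvalues of $Z_\infty$, the last trace equals
$$
\sum_{i=1}^N\frac{1/N+\gamma^2z_i}{\mu/N+\eta-\gamma^2z_i}
+\tr\big((Q+\eta I)^{-1}P_\infty\big)
\ge\frac N{\mu+N\eta}+\frac{\tr P_\infty}{\|Q\|+\eta}.
$$
Here we used that each term of the sum is a convex function of $z_i$ and that
$\sum z_i=0$. Letting $\eta\to0$ we get $P_\infty=0$. As $G<\gamma$ in $B$, this
means that $|B\setminus\Omega|\to0$. Hence $Z_\infty=0$, $M_\infty=I/N$ and
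$Q=(\mu/N)I$. The first inequality in \eqref{limit} now forces $P'_\infty=0$, so
that $\int_{B\setminus\Omega}h\to0$. Since $g$ converges in $L^2(B)$ and $q$ is
uniformly bounded outside $B$, we conclude that
$$
\Theta:=\int_{\Omega\triangle B}|q-\lambda|\to0,\qquad Z\to0 .
$$

{\it Step 2. Expansion near the ball.} Let $\kappa=h_2(1)-h_1(1)$, which tends to
$\gamma^2$. We have exactly
$$
K=\frac{\beta_*}NI-\kappa Z+R_1,\qquad M=\frac1NI+g(1)^2Z+R_2,
$$
where
$$
\begin{aligned}
R_1&=\int(\chi_\Omega-\chi_B)\big[(h_1-h_1(1))S+(h_2-h_2(1))(I-S)\big],\\
R_2&=\int(\chi_\Omega-\chi_B)(g^2-g(1)^2)S .
\end{aligned}
$$
Let $|\cdot|$ denote the Hilbert--Schmidt norm. By \eqref{control},
$|R_1|+|R_2|\le C\Theta$. By \eqref{bathtub}, $\tr(\beta_*R_2-R_1)=\Theta$. Now
$$
\begin{aligned}
K^{-1}&=\frac N{\beta_*}\Big(I+\frac{N\kappa}{\beta_*}Z+O(|Z|^2+\Theta)\Big),\\
\beta_*M-K&=(\kappa+\beta_*g(1)^2)Z+\beta_*R_2-R_1 .
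\end{aligned}
$$
Multiplying, and using $\tr Z=0$, we obtain
$$
\beta_*\tr(K^{-1}M)-N=\frac N{\beta_*}\Big(\Theta
+\frac{N\kappa(\kappa+\beta_*g(1)^2)}{\beta_*}|Z|^2\Big)
+O\big((|Z|+\Theta)(|Z|^2+\Theta)\big).
$$
Since $\Omega\ne B$, \eqref{bathtub} shows that $\Theta>0$. By Step 1 the right hand
side is positive for small $\ep$. This contradicts \eqref{contra}.
\end{proof}

\section{An explicit radius for nonincreasing kernels.}\label{sect-explicit}

We return to the original variables and assume that $J$ is nonincreasing and
$R\ge10\sqrt N\,d$, so that $t_0\ge3\sqrt N\,d$. We will prove a version of
\eqref{bathtub} without estimating the minimizer. The idea is to compare it with
the functions
$$
g^t(r)=g(\min\{r,t\}).
$$
We write $h_g$ and $q_g$ to show the dependence on $g$. For $r\ge t_0$ their values
at $r$ depend only on the restriction of $g$ to $[0,r]$.

\begin{lema}\label{lem.freeze}
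Let $t\ge t_0$ and $g\in C([0,t])$. Then $q_{g^t}$ is nonincreasing on
$[t,\infty)$. It is strictly decreasing there if $g(t)\ne0$.
\end{lema}

\begin{proof}
Let $b=g(t)$ and $F=F_{g^t}$. As $g^t$ is constant on $[t,\infty)$, it is enough to
consider $h_{g^t}$. This is linear in $J$, so we may assume that $J$ is the
characteristic function of $B_a$ with $a\le d$. Write $y=(y_1,y')$ and
$u=(a^2-|y'|^2)^{1/2}$. For $r\ge t$,
$$
h_{g^t}(r)=\int_{\{u>a^2/2r\}}\int_{r-u}^{\sqrt{r^2-|y'|^2}}
|be_1-F(y)|^2\,dy_1\,dy' .
$$
The integrand does not depend on $r$, and the inner interval reduces to a point
when $u=a^2/2r$. So only the two inner limits contribute to the derivative.

The upper limit lies on $\partial B_r$ and moves with speed $1/\cos\theta$. There
the integrand is $2b^2(1-\cos\theta)$, and
$$
\frac{2(1-\cos\theta)}{\cos\theta}\le\tan^2\theta=\frac{|y'|^2}{r^2-|y'|^2}.
$$
The lower limit moves with speed one. There $|y|^2=r^2+a^2-2ru$, and the integrand
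is at least $b^2\sin^2\theta=b^2|y'|^2/|y|^2$. Therefore
$$
h_{g^t}'(r)\le b^2\int_{\{u>a^2/2r\}}|y'|^2\,
\frac{2a^2-2ru-u^2}{(r^2-|y'|^2)(r^2+a^2-2ru)}\,dy' .
$$
The denominator is at most $r^4$ and at least $(r^2-a^2)(r-a)^2$. The latter
exceeds $r^4/2$ because $a<r/4$. Hence the fraction is at most
$2a^2r^{-4}(2-ru/a^2)$. This bound is positive when $u\le a^2/2r$, so
\begin{equation}\label{deriv}
h_{g^t}'(r)\le\frac{2a^2b^2}{r^4}\int_{\{|y'|<a\}}|y'|^2
\Big(2-\frac{ru}{a^2}\Big)dy' .
\end{equation}
Let $\langle\cdot\rangle$ be the mean with respect to $|y'|^2dy'$ on
$\{|y'|<a\}\subset\RR^{N-1}$. Then $\langle u^2\rangle=2a^2/(N+3)$ and
$\langle u^4\rangle=8a^4/((N+3)(N+5))$. By H\"older's inequality,
$$
\langle u\rangle\ge\frac{\langle u^2\rangle^{3/2}}{\langle u^4\rangle^{1/2}}
=a\,\frac{\sqrt{N+5}}{N+3}\ge\frac a{\sqrt{N+2}}\ge\frac a{\sqrt{2N}} .
$$
As $r\ge3\sqrt N\,a$, we get $r\langle u\rangle/a^2\ge3/\sqrt2>2$. So the integral
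in \eqref{deriv} is negative.
\end{proof}

\begin{lema}\label{lem.min}
Let $g$ be the minimizer of Lemma \ref{lem.exist}, extended by $g(R)$ to
$[R,\infty)$, and let $\lambda=q_g(R)$. Then $g(R)\ne0$ and
$$
q_g\ge\lambda\ \mbox{ in }(0,R),\qquad q_g<\lambda\ \mbox{ in }(R,\infty).
$$
\end{lema}

\begin{proof}
Let $t_0\le t<R$. By the equality case of \eqref{pairs} and the definition of
$\beta_*$,
$$
\int_Bq_g=0\le\int_Bq_{g^t}.
$$
The two integrands agree on $B_t$. Hence, by Lemma \ref{lem.freeze},
\begin{equation}\label{mean}
\overline q(t):=\frac1{|B\setminus B_t|}\int_{B\setminus B_t}q_g
\le\frac1{|B\setminus B_t|}\int_{B\setminus B_t}q_{g^t}\le q_g(t),
\end{equation}
and the last inequality is strict if $g(t)\ne0$. The function $q_g$ is continuous
on $[t_0,R]$, so $\overline q(t)\to\lambda$ as $t\to R$ and
$$
\overline q\,'(t)=\frac{Nt^{N-1}}{R^N-t^N}\big(\overline q(t)-q_g(t)\big)\le0 .
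$$
It follows that $q_g\ge\overline q\ge\lambda$ on $[t_0,R)$. On $(0,t_0)$,
\eqref{inner} gives $q_g\ge\beta_*g^2/54\ge0$.

We claim that $\lambda<0$. Otherwise $q_g\ge0$ in $B$, and so $q_g=0$ almost
everywhere in $B$. Since $\beta_*>0$, this gives $g=0$ on $(0,t_0)$. It also gives
equality in \eqref{mean}, and hence $g=0$ on $[t_0,R)$, which is absurd.

Thus $q_g\ge\lambda$ in all of $(0,R)$. Since $\lambda\ge-\beta_*g(R)^2$, we have
$g(R)\ne0$. Lemma \ref{lem.freeze} with $t=R$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo.explicit}]
Take $g$ as in Lemma \ref{lem.min} and translate $\Omega$ so that
$\int_\Omega F_g=0$. By Lemma \ref{lem.pairs}, and since $\int_Bq_g=0$,
$$
(\beta_1(\Omega)-\beta_*)\int_\Omega g^2\le\int_\Omega q_g
=\int_{\Omega\setminus B}(q_g-\lambda)-\int_{B\setminus\Omega}(q_g-\lambda).
$$
By Lemma \ref{lem.min} the right hand side is negative unless $\Omega=B$. Finally,
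$\beta_*=\beta_1(B)$ by Proposition \ref{prop.ball}.
\end{proof}

\section{Small volumes.}\label{sect-small}

In this section the trial functions are carried from $B$ to $\Omega$ by optimal
transport. We recall the facts that we need \cite{Br}, \cite{Mc}. If $\Omega$ is
bounded and $|\Omega|=|B|$, there is a Lipschitz convex function $\psi$ on $\RR^N$
such that $T=\nabla\psi$ is a measure preserving bijection from $B$ to $\Omega$, up
to null sets. Its Hessian in the sense of Alexandrov has determinant one almost
everywhere in $B$. By the arithmetic-geometric mean inequality, $\Delta\psi\ge N$ in
$B$ in the sense of distributions. Hence
\begin{equation}\label{gromov}
\int_{\partial B_r}(T(x)-x)\cdot\frac x{|x|}\,dS_x\ge0
\qquad\mbox{for almost every }r\in(0,R).
\end{equation}

\begin{proof}[Proof of Theorem \ref{teo.small}]
Assume first that $\operatorname{diam}\Omega\le D$. Then $2R\le D$ by the
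isodiametric inequality. Let $g\ge0$ be bounded and nontrivial, and let $F=F_g$.
Put $\xi(z)=j'(|z|)z/|z|$. Since $j$ is concave and nonincreasing,
$$
J(\tilde z)\le J(z)+\xi(z)\cdot(\tilde z-z)
$$
for almost every $z\in B_D$ and every $\tilde z\in\overline{B_D}$. We use this with
$z=x-y$ and $\tilde z=T(x)-T(y)$. As $\xi$ is odd and integrable on $B_D$,
\begin{equation}\label{tangent}
\E_\Omega(F\circ T^{-1})\le\E_B(F)-\int_B(T(x)-x)\cdot Y(x)\,dx,
\end{equation}
where
$$
Y(x)=-\int_B\xi(x-y)\,|F(x)-F(y)|^2\,dy .
$$
By symmetry $Y(x)=\zeta(|x|)x/|x|$, and for $x=re_1$
$$
\zeta(r)=\int_B|j'(|x-y|)|\ \frac{r-y_1}{|x-y|}\ |F(x)-F(y)|^2\,dy .
$$
Compare a point $y$ such that $y_1>0$ with its reflection $y^*=(-y_1,y')$. At $y^*$
the three factors of the integrand are nonnegative, and each of them is at least
the absolute value of the corresponding factor at $y$. For the first factor this
is the concavity of $j$. For the second it follows from $r+y_1\ge|r-y_1|$, and for
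the third from $g\ge0$. Thus $\zeta\ge0$, and \eqref{gromov} and \eqref{tangent}
give $\E_\Omega(F\circ T^{-1})\le\E_B(F)$.

The components of $F\circ T^{-1}$ have mean zero in $\Omega$ and are orthogonal,
each with squared norm $\frac1N\int_Bg^2$. By the definition of $\beta_i(\Omega)$,
$$
\sum_{i=1}^N\beta_i(\Omega)\le N\,\frac{\E_B(F_g)}{\int_Bg^2}.
$$
Taking the infimum over $g$ and using Proposition \ref{prop.ball} and its proof,
we obtain \eqref{sum}.

Assume now that $2j(2R)\ge j(0)+j(D/2)$. We may suppose that the set of density
points of $\Omega$ has diameter greater than $D$, since otherwise the first part
applies. Take two density points at distance greater than $D$. The balls of radius
$D/2$ around them are disjoint, so one of them, say $B(x_0,D/2)$, contains at most
half of the measure of $\Omega$. Then the continuous function
$A_\Omega(x)=\int_\Omega J(x-y)\,dy$ satisfies
$$
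A_\Omega(x_0)\le\frac{j(0)+j(D/2)}2\,|\Omega|\le j(2R)\,|B|\le\beta_1(B).
$$
The last inequality holds because $J(x-y)\ge j(2R)$ on $B\times B$. For functions
$u$ supported in $\Omega\cap B(x_0,\delta)$ we have
$$
\E_\Omega(u)\le\Big(\sup_{B(x_0,\delta)}A_\Omega+j(0)|B_\delta|\Big)
\int_\Omega u^2 ,
$$
and those with mean zero form an infinite dimensional space. Letting $\delta\to0$
we get $\beta_N(\Omega)\le A_\Omega(x_0)\le\beta_1(B)$, which implies \eqref{sum}.
\end{proof}

\begin{rem}\label{rem.fails}
Theorem \ref{teo.main} does not extend to all volumes. Let
$J(z)=c(1+|z|^2/d^2)$ for $|z|<d$, and let $\Omega=\Omega_1\cup\Omega_2$ consist of
two equal small balls whose centers are at distance $3d/4$. Then $J(x-y)\ge c$ on
$\Omega\times\Omega$ and $J(x-y)\ge3c/2$ on $\Omega_1\times\Omega_2$. If $u$ has mean
zero,
$$
\int_{\Omega_1}\int_{\Omega_2}(u(x)-u(y))^2\,dy\,dx
=\frac{|\Omega|}2\int_\Omega u^2+2\Big(\int_{\Omega_1}u\Big)^2 .
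$$
Hence $\beta_1(\Omega)\ge\frac54c\,|\Omega|$. On the other hand,
$\beta_N(B)\le c\,(1+4R^2/d^2)|B|$, which is smaller when $R$ is small.
\end{rem}

\end{document}
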